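\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dz}{\mathsf{d}_0}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\outp}{\mathsf{out}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ura}{\textup{\textsf{URA}}}
\newcommand{\cc}[1]{\textup{\textsc{#1}}}

\title{Synthesis of Data Word Transducers with Unbounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

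\begin{abstract}
Bounded synthesis from universal register automata produces register transducers, which hold a fixed number of data values. Such a machine can neither remember which clients are logged in nor keep a backlog of requests. We extend bounded synthesis to implementations that store relations of unbounded size over the data, and we determine exactly for which relational memories it is decidable.

It is decidable for any given number of sets with insertion, deletion and membership tests. The problem is \cc{3ExpTime}-complete, and in \cc{2ExpTime} when the number of sets is fixed. Finite control always suffices, so counters and cardinality tests realise no further specification. Synthesis is also decidable for a single set whose elements can be retrieved in a fair order. Every other relational memory makes it undecidable, and so does leaving the number of sets unspecified.
\end{abstract}

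\section*{Introduction}

\emph{Reactive synthesis} asks for a machine that answers an infinite stream of inputs so that every resulting interaction meets a given specification. Over finite alphabets, B\"uchi and Landweber showed that the problem is decidable for $\omega$-regular specifications and that finite-state machines suffice~\cite{BL69}. When signals carry identifiers from an infinite set, interactions become \emph{data words}, and \emph{register automata}~\cite{KF94} take the place of finite automata. Universal register automata (\ura) are the standard specification formalism in this setting, since they express requirements of the form ``for every client, \dots''.

Exibard, Filiot and Reynier~\cite{EFR21} proved that realisability of a \ura{} by a register transducer is undecidable. It becomes decidable once a bound $k$ on the registers of the transducer is given, its number of states remaining free~\cite{KMB18,EFR21,KK19}. This is known as \emph{bounded synthesis}.

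The price is that the synthesised system forgets all but $k$ of the data it has seen. No such system can tell whether a client is logged in. Nor can it grant every request if the resource may be busy for arbitrarily long. A programmer would use a hash set for the first task and a work list for the second. We show that programs of both kinds can be synthesised by complete procedures, from arbitrary \ura.

Our implementations have $k$ registers and a \emph{memory signature}, which is a list of relations over the data. In each round they can read and modify these relations on the data they currently hold. Unary relations are called sets. A set is either \emph{plain} or \emph{enumerable}. In the second case the implementation may also ask for one of its elements, which a fair scheduler supplies. The decisions are taken by a \emph{controller}, on which we impose no restriction at all. A \emph{transducer} is a finite-state controller.

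\subsubsection*{Contributions}

\begin{maintheorem}
Fix a memory signature. Given a \ura{} and a number $k$, the existence of a controller with $k$ registers that realises it is decidable if and only if the signature consists of plain sets only, or of a single enumerable set.

With plain sets, a realising transducer exists whenever a realising controller does, and it can be computed. With one enumerable set, the same holds for transducers that can compare the size of the set with constants.
\end{maintheorem}

Table~\ref{tab} gives the complexities. For a fixed number of plain sets, the upper bound is the one known for registers alone. The statement about finite control may be unexpected. With two sets and emptiness tests a transducer can simulate a two-counter machine, so even verifying a given one is undecidable. Nevertheless one can decide whether a correct one exists, and if so there is one that performs no emptiness test.

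\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Memory, besides $k$ registers & Synthesis from \ura & \\
\midrule
none & in \cc{2ExpTime} & \cite{KMB18,EFR21}\\
$m$ plain sets, $m$ fixed & in \cc{2ExpTime} & Thm.~\ref{thm:plain}\\
$m$ plain sets, $m$ part of the input & \cc{3ExpTime}-complete & Thm.~\ref{thm:plain}\\
one enumerable set & in \cc{2ExpSpace} & Thm.~\ref{thm:enum}\\
an enumerable set and another set & undecidable & Thm.~\ref{thm:two}\\
a relation of arity at least $2$ & undecidable & Thm.~\ref{thm:undec}\\
plain sets, number not given & undecidable & Thm.~\ref{thm:undec}\\
\bottomrule
\end{tabular}
\caption{Synthesis with relational memory.}\label{tab}
\end{table}

The method of~\cite{EFR21} abstracts an execution into its sequence of tests and assignments. It relies on the fact that the abstractions of the incorrect executions form an $\omega$-regular language. This fails with sets, because the environment can only present as many distinct members of a set as have been inserted. We show that regularity returns once the sequence is annotated with lower bounds on the cardinalities. We let the environment announce these bounds and pay for them, which gives an energy parity game. A saturation argument then removes the counters from the winning strategy. For an enumerable set, the further difficulty is that fairness constrains all the stored data, while a run of the specification follows only a few. We characterise it by a reachability property in a graph of bounded width.

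We also show that for deterministic specifications that use sets themselves, transducers with plain sets are as powerful as arbitrary implementations (Theorem~\ref{thm:det}).

\subsubsection*{Related Work}

Bounded synthesis was introduced in~\cite{KMB18}, developed in~\cite{EFR21,KK19} and extended to ordered and other data domains in~\cite{EFK22}. All these works target register transducers. Our Theorem~\ref{thm:transfer} follows the pattern of the transfer theorem of~\cite{EFR21}. Ehlers, Seshia and Kress-Gazit~\cite{ESK14} consider implementations with unbounded storage. They prove undecidability and give a sound but incomplete algorithm. Senda, Takata and Seki~\cite{STS21} synthesise transducers with a stack from deterministic visibly pushdown specifications. We know of no earlier complete procedure that takes arbitrary \ura{} and returns implementations storing unboundedly many data.

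Automata with sets of data, and their abstraction by counting the data of each colour, are well known from emptiness problems~\cite{BDMSS11,BS10,GT16}. The work closest to ours in technique is that of Figueira, Majumdar and Praveen~\cite{FMP20}. They use this abstraction to reduce games for a logic of past repetitions, in which one player has only Boolean variables, to single-sided games on vector addition systems~\cite{AMSS13}. The decidability part of Theorem~\ref{thm:det} uses the same idea. In their games the counters describe the specification, whose state both players know. A \ura{} has no such description, and its unrestricted game is undecidable. In our Main Theorem the counters describe the memory of the unknown implementation, and the run of the specification stays hidden. We use results on energy parity games from~\cite{CRR14,CJLS17}. Replacing large counter values by $\omega$ is a classical device, applied to games in~\cite{BJK10,AMSS13,CJLS17}.

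\section{Data Words and Register Automata}

Fix a countably infinite set $\D$ of \emph{data}, an element $\dz\in\D$, and finite alphabets $\Sigma$ and $\Gamma$ of input and output labels. A \emph{word} is an infinite sequence of \emph{rounds}. Round $i\ge1$ consists of an input $(\sigma_i,d_i)\in\Sigma\times\D$ followed by an output $(\gamma_i,e_i)\in\Gamma\times\D$. A \emph{specification} is a set of words. An \emph{implementation} computes the output of round $i$ as a function of the first $i$ inputs. It \emph{realises} $S$ if all the words it produces are in $S$. We call the environment Adam and the system Eve. The \emph{dominant} priority of a sequence is the largest one that occurs infinitely often.

\begin{definition}
A \emph{universal register automaton} $A$ has a finite set of states with an initial state $q_0$, a finite set $R$ of registers, and finitely many transitions $(q,\sigma,\gamma,\phi,p,q')$. Here $p\in\N$ is a priority, and the guard $\phi$ is a Boolean combination of equalities between the variables $\inp$, $\outp$, and $x,x'$ for $x\in R$.

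A \emph{run} on a word is a path $t_1t_2\dots$ from $q_0$ together with valuations $\nu_0,\nu_1,\ldots:R\to\D$. The valuation $\nu_0$ is constantly $\dz$. The transition $t_i$ has labels $\sigma_i,\gamma_i$, and its guard holds for $\inp=d_i$, $\outp=e_i$, $x=\nu_{i-1}(x)$ and $x'=\nu_i(x)$. A run is \emph{rejecting} if its dominant priority is odd. The language $L(A)$ consists of the words with no rejecting run.
\end{definition}

The \ura{} of~\cite{EFR21} are a special case, obtained by merging each input transition with the next output transition. Our guards also allow \emph{guessing}~\cite{KZ10}, that is, loading a value that is neither read nor already stored. Our upper bounds allow guessing. Our lower bounds do not use it, and they need only \emph{safety} automata, whose runs are rejecting exactly when they reach a rejecting sink.

Intersection of \ura{} is a disjoint union with a common initial state. Each of our reductions builds the intersection of a deterministic automaton, the \emph{referee}, and a universal one, the \emph{checker}. The referee describes a protocol, and it moves to an accepting sink as soon as Adam departs from its format.

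\section{Synthesis of Transducers with Relational Memory}

\subsection{Executions}

A \emph{signature} is a finite list of relation symbols of positive arity, in which some unary symbols are declared \emph{enumerable}. A \emph{store} interprets each symbol by a finite relation over $\D$. Let $Z$ be a finite set of positions. The \emph{type} of a tuple in $\D^Z$, in a given store, records which positions hold equal data and which tuples of positions satisfy each relation.

Let $K=\{1,\dots,k\}$, with $k\ge1$, be the registers of the implementation. The set $W$ of \emph{window positions} consists of $K$, the position $\inp$, and a position $\f$ if some symbol is enumerable. An \emph{observation} is a pair $o=(\sigma,\theta)$ with $\sigma\in\Sigma$ and $\theta$ a type over $W$. An \emph{action} for $o$ is a tuple $a=(\gamma,\theta',g,j,\rho)$, where
\begin{itemize}
\item $\gamma\in\Gamma$, and $\theta'$ is a type over $W$ with the same equalities as $\theta$;
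\item $g:K\to W$ and $j\in K$;
\item $\rho$ is either $\bot$ or an enumerable symbol, which is then said to be \emph{requested}.
\end{itemize}

An \emph{execution} starts with empty relations and with $\dz$ in every register. Each round proceeds as follows.
\begin{enumerate}
\item An input $(\sigma,d)$ arrives. The \emph{window} $w\in\D^W$ holds the register contents at $K$ and holds $d$ at $\inp$. If the previous action requested $X$ and $X$ is nonempty, then $w(\f)$ is some element of $X$, which is said to be \emph{fetched}. Otherwise $w(\f)=d$.
\item The observation is $(\sigma,\theta)$, where $\theta$ is the type of $w$. An action $(\gamma,\theta',g,j,\rho)$ for it is chosen.
\item The relations are modified, on tuples of window data only, so that $w$ has type $\theta'$. Each register $y$ receives $w(g(y))$. The output is $\gamma$ together with the new content of register $j$.
\end{enumerate}
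Fetching a datum does not remove it. The execution is \emph{fair} if, for each set $X$ requested infinitely often, every datum that eventually stays in $X$ is fetched infinitely often. With plain sets only, every execution is fair.

\subsection{Controllers and the Realisability Problem}

A \emph{controller} maps each sequence $o_1\dots o_i$ of observations to an action for $o_i$. It is a \emph{transducer} if it is computed by a finite Mealy machine. It \emph{realises} $S$ if every fair execution that follows it produces a word of $S$. The \emph{bounded synthesis problem} for a signature asks, given a \ura{} $A$ and $k$ in unary, whether some controller with $k$ registers realises $L(A)$.

Fairness is ensured by always fetching an element whose last insertion or fetch is the oldest. A controller that realises $S$ thus gives an implementation that realises $S$, using a queue for each enumerable set. Over the empty signature, transducers are the register transducers of~\cite{EFR21}, since copies between registers can be simulated by renaming them in the finite control.

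\begin{example}[Access control]
Clients send $\mathsf{login}$, $\mathsf{logout}$ and $\mathsf{query}$, and a query must be answered $\mathsf{yes}$ exactly when its sender is logged in. A \ura{} guesses a client and follows its status. One register and one plain set realise this specification. No $k$-register transducer does: after $k+1$ distinct logins, some client is in no register and is treated like a stranger.
\end{example}

\begin{example}[Arbiter with a backlog]
A grant may be issued only to a client with a pending request, and only in a round with input label $\mathsf{free}$. If $\mathsf{free}$ occurs infinitely often, every request must be granted. No $k$-register transducer survives $k+1$ distinct requests in a row. One register and one enumerable set suffice. The set holds the pending clients. The transducer fetches one, keeps it in its register until the next $\mathsf{free}$, grants it, deletes it, and starts again. By fairness, nobody waits forever.
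\end{example}

\subsection{Counting Data}

Suppose that the signature consists of $m$ sets. The \emph{colour} of a datum is the collection of sets that contain it. The empty colour is called \emph{blank}, and $C$ denotes the set of the $2^m-1$ other colours. The \emph{census} of a store is the vector $n\in\N^C$ that counts the data of each colour in $C$. A type $\Theta$ is now a partition of the positions into classes, with a colour for each class. We write $|\Theta|\in\N^C$ for the vector that counts its classes of each colour in $C$. Vectors are compared componentwise.

A round changes the census from $n$ to $n-|\theta|+|\theta'|$. A controller can therefore compute the census, so cardinality tests would add nothing to controllers.

\begin{lemma}\label{lem:ext}
Consider a store with census $n$, a type $\Theta$ over $Z$, and a tuple over $Z_0\subseteq Z$ whose type is the restriction of $\Theta$. The tuple extends to one of type $\Theta$ if and only if $|\Theta|\le n$.
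\end{lemma}

\begin{proof}
Call a class \emph{new} if it does not meet $Z_0$. The extensions are exactly the injective, colour-preserving assignments of data outside the tuple to the new classes. There are infinitely many blank data. There are enough data of colour $c\in C$ exactly when $|\Theta|(c)\le n(c)$.
\end{proof}

\section{Unbounded Synthesis}

\subsection{Undecidability Results}

We first show that the number of sets has to be bounded. The same reduction rules out relations of higher arity, even in the bounded setting. We use deterministic two-counter machines, started with both counters at zero, which may accept, reject or run forever. It is classical that no algorithm separates the accepting machines from the rejecting ones.

\begin{theorem}\label{thm:undec}
For every sufficiently large fixed $k$, it is undecidable whether a given \ura{} is realisable with $k$ registers and
\begin{enumerate}
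\item some finite number of plain sets; or
\item a fixed signature that contains a relation of arity at least $2$.
\end{enumerate}
Both statements hold for transducers and for controllers.
\end{theorem}

\begin{proof}
Given a machine $M$, we build a specification that no implementation realises if $M$ rejects, and that transducers of both kinds realise if $M$ accepts.

Adam builds a list $\ell_0=\dz,\ell_1,\dots$ The referee follows the control state of $M$ and represents a counter value $i$ by a register holding $\ell_i$. A zero test is thus a comparison with $\dz$. Before each instruction, Adam appends a datum $z$, which must differ from $\dz$ and from the current last element $\ell_n$. A \emph{link} is a pair of data that Adam presents in two consecutive rounds, under dedicated labels. It is \emph{true} if it is a pair of consecutive elements of the list. To increment a counter, Adam presents a link whose first component is in the counter's register, and the register moves to the second component. Decrements are symmetric.

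Eve has two objections.
\begin{itemize}
\item She may answer a link by $\mathsf{wrong}$. The referee then accepts. The checker rejects if the link was true, which it detects by storing a pair of consecutive list elements in each of its runs.
\item She may answer $z$ by $\mathsf{old}$. The simulation then stops, and Adam must present a chain of links from $\dz$ to $\ell_n$ that avoids $z$. Each link may still be answered by $\mathsf{wrong}$.
\end{itemize}
The referee rejects if Adam completes such a chain, or if the simulation reaches the rejecting state.

If $M$ rejects, Adam plays distinct list elements and true links. He wins whether or not Eve objects.

Suppose that $M$ accepts in $t$ steps. Eve simulates the referee and makes no objection once it has reached a sink. Until then, she says $\mathsf{old}$ at the first repetition in the list and $\mathsf{wrong}$ at the first false link. The checker never rejects. As long as she does not object, the simulation is faithful and does not reach the rejecting state. If she says $\mathsf{old}$, then $\ell_0,\dots,\ell_n$ are distinct and include $z$, so every chain of true links from $\ell_0$ to $\ell_n$ meets $z$. Hence she wins.

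It remains to recognise repetitions and true links. At most $t$ elements are appended before the referee reaches a sink, so Eve can put each of them in a set of its own. Alternatively, she can store the pairs $(\ell_i,\ell_i)$ and $(\ell_i,\ell_{i+1})$ in one binary relation. The two kinds of pair are distinguishable because consecutive elements differ. For higher arities she repeats the last coordinate. In every case her control is finite and her number of registers does not depend on $M$.
\end{proof}

\subsection{A Decidable Subclass: Deterministic Set Automata}

Our positive results on plain sets rest on energy parity games. Such a game is a finite graph without dead ends. Its vertices carry priorities and are divided between Adam and Eve, and its edges carry weights in $\mathbb{Z}^D$. Adam wins a play \emph{with credit} $x\in\N^D$ if the dominant priority is even and $x+s\ge0$ for every partial sum $s$ of the weights. Note that it is Adam who has to maintain the energy. We use the following results.

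\begin{theorem}\label{thm:energy}
\leavevmode
\begin{enumerate}
\item \textup{\cite{CRR14}} It is decidable whether Adam wins from a given vertex with some credit. If he does not, Eve has a positional strategy under which he wins no play from that vertex, with any credit.
\item \textup{\cite[Corollary~5.7]{CJLS17}} With $N$ vertices, $p$ priorities and weights bounded by $H$ in absolute value, one can decide in time $(NH)^{2^{O(D\log(D+p))}}$ whether Adam wins with credit $0$.
\end{enumerate}
\end{theorem}

When the credit is given, Eve may need to know the energy levels. The next lemma shows that she may forget a level for good once it has been large. For $B\ge1$, let $\sat_B$ replace each entry that is at least $B$ by $\omega$, where $\omega+i=\omega$ for all integers $i$. Given a game $\G$, the game $\G_B$ has vertices $(v,y)$ with $y\in\{0,\dots,B-1,\omega\}^D$, which inherit the owner and priority of $v$. An edge from $v$ to $v'$ of weight $s$ gives an edge of the same weight from $(v,y)$ to $(v',\sat_B(y+s))$ if $y+s\ge0$. Otherwise it gives an edge to a sink of odd priority.

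\begin{lemma}[Saturation]\label{lem:sat}
Suppose that Adam does not win $\G$ from $v_0$ with credit $0$. Then one can compute $B$ and a positional strategy $\chi$ of Eve in $\G_B$ with the following property: every play from $(v_0,0)$ that follows $\chi$, and whose partial sums are bounded below, has an odd dominant priority.
\end{lemma}

\begin{proof}
Let $U$ be the set of pairs $(v,x)$ such that Adam wins $\G$ from $v$ with credit $x$. It is upward closed in $x$, so by Dickson's lemma it has finitely many minimal elements. Let $B\ge1$ bound their entries. Membership of $(v,x)$ in $U$ then depends only on $(v,\sat_B(x))$. Call this vertex of $\G_B$ \emph{safe} if $(v,x)\notin U$. The vertex $(v_0,0)$ is safe.

We claim that Adam does not win $\G_B$ from a safe vertex with any credit. Otherwise, take a counterexample $(v,y)$ whose set $I$ of $\omega$-entries is maximal, with a winning strategy $\xi$ and a credit $z$. Let $x$ equal $y$ outside $I$ and equal $z+B$ on $I$. In $\G$, from $v$ with credit $x$, let Adam follow $\xi$ until a new $\omega$-entry appears.

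The strategy $\xi$ avoids the sink. So, up to and including that step, the energy levels outside $I$ are nonnegative, those in $I$ are at least $B$, and the current vertex of $\G_B$ is the saturation of the current pair in $\G$. If no new $\omega$-entry ever appears, Adam wins the play. If one appears, he has reached a vertex from which he wins $\G_B$ with some credit. By maximality of $I$ this vertex is not safe, so the current pair is in $U$ and he can switch to a winning strategy. Hence $(v,x)\in U$, although $\sat_B(x)=y$. This contradiction proves the claim.

Theorem~\ref{thm:energy}(1) now gives $\chi$. To compute a suitable pair $(B,\chi)$, enumerate the candidates and apply the same theorem to $\G_B$ restricted to $\chi$.
\end{proof}

As a first application, we extend the decidable deterministic class of~\cite{EFR21}, which corresponds to $m=0$ below.

\begin{definition}
A \emph{deterministic set automaton with input-driven outputs} has $k$ registers, $m$ plain sets, and finitely many states with priorities, one of which is initial. For each state $q$ and observation $o$, it has a nonempty set $\delta(q,o)$ of pairs (action for $o$, next state), in which distinct pairs produce distinct outputs. It accepts the words produced by the executions that follow $\delta$ and have an even dominant priority.
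\end{definition}

\begin{theorem}\label{thm:det}
It is decidable whether the language of such an automaton is realised by some implementation. If so, it is realised by a transducer with $k$ registers and $m$ plain sets.
\end{theorem}

\begin{proof}
Adam's vertices consist of a state $q$ and a type of the registers. He chooses an observation $o=(\sigma,\theta)$ extending this type, with weight $-|\theta|$. Eve chooses a pair in $\delta(q,o)$, with weight $|\theta'|$, and this determines the next vertex. Priorities are those of the automaton plus one. After each round the energy is the census.

If Adam wins with credit $0$, Lemma~\ref{lem:ext} turns each of his moves into an input datum. This defeats every implementation: either it gives an output that $\delta$ does not offer, or the unique run is not accepting. Otherwise, the strategy $\chi$ of Lemma~\ref{lem:sat} defines a transducer whose states are Adam's vertices in $\G_B$. In its executions the energy is nonnegative and the finite entries of $y$ are exact, so the sink is avoided. The run is therefore accepting.
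\end{proof}

\section{Bounded Synthesis: A Counting Approach}

We now turn to arbitrary \ura. Until Theorem~\ref{thm:two}, the signature consists of $m$ plain sets or of a single enumerable set $X$. Fix $k$ and a \ura{} $A$ with registers $R$. We write $\mathrm{poly}$ for a polynomial in $|A|$, $k$ and $m$.

\subsection{Abstract Actions and Scenarios}

A \emph{trace} is a sequence $(o_1,a_1)(o_2,a_2)\dots$ in which $a_i=(\gamma_i,\theta_i',g_i,j_i,\rho_i)$ is an action for $o_i=(\sigma_i,\theta_i)$. It need not come from an execution. We associate with it the integer vectors
\[
n_1=0,\qquad n_{i+1}=n_i-|\theta_i|+|\theta'_i|.
\]
In an execution, $n_i$ is the census at the start of round $i$.

We describe a round of the implementation together with a step of $A$ by a type over $Z=W\uplus R\uplus R'$. Let $h=|Z|$. The positions inherited from the previous round are those of $Z_0=K\uplus R$. Define $\pi_i:Z_0\to Z$ by $\pi_i(y)=g_i(y)$ for $y\in K$ and $\pi_i(x)=x'$ for $x\in R$.

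\begin{definition}
Let $(u_i)_{i\ge1}$ be a sequence of vectors indexed by $C$. A \emph{scenario with supply} $(u_i)$ for a trace is a sequence of transitions $t_i$ of $A$ and types $\Theta_i$ over $Z$ that satisfies the following.
\begin{enumerate}
\item[(S1)] The sequence $t_1t_2\dots$ is a path from $q_0$ with an odd dominant priority. The transition $t_i$ has labels $\sigma_i,\gamma_i$, and its guard holds in $\Theta_i$ when $\outp$ is read as $g_i(j_i)$.
\item[(S2)] The restriction of $\Theta_i$ to $W$ is $\theta_i$.
\item[(S3)] In $\Theta_1$, all of $Z_0$ lies in one blank class. The restriction of $\Theta_{i+1}$ to $Z_0$ is obtained from $\Theta_i$ by recolouring the classes that meet $W$ according to $\theta'_i$, and then reading each position $y\in Z_0$ at $\pi_i(y)$.
\item[(S4)] $|\Theta_i|\le u_i$.
\item[(S5)] (Enumerable case only.) Call $i$ a \emph{fetch round} if $i>1$, $\rho_{i-1}=X$ and $u_i\ge1$. In a fetch round, the class of $\f$ belongs to $X$. In the other rounds, it contains $\inp$.
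\end{enumerate}
\end{definition}

An execution, together with a rejecting run on its word, \emph{induces} a sequence $(t_i,\Theta_i)$. Here $\Theta_i$ is the joint type of the window, $\nu_{i-1}$ and $\nu_i$, in the store at the start of round $i$.

\begin{lemma}\label{lem:conc}
For a given trace, the induced sequences are exactly the scenarios with supply $(n_i)$.
\end{lemma}

\begin{proof}
An induced sequence satisfies (S1)--(S5) by the definitions. Conversely, given a scenario, we build an execution and a run one round at a time. The invariant is that, before round $i$, the census is $n_i$ and the type of the registers $Z_0$ is the restriction of $\Theta_i$. It holds for $i=1$ by (S3).

By (S4) and Lemma~\ref{lem:ext}, the register contents extend to a tuple of type $\Theta_i$. Choose any such extension. It provides the window and $\nu_i$. By (S2) and (S5), this is a legal round with observation $o_i$. By (S1), it is a legal step of $A$. The action $a_i$ changes only the colours of window data, so the new census is $n_{i+1}$, and (S3) gives the rest of the invariant. The run is rejecting by (S1).
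\end{proof}

\begin{lemma}\label{lem:reg}
Consider the sequences $(u_1,o_1,a_1)(u_2,o_2,a_2)\dots$, with $u_i\in\{0,\dots,h+1\}^C$, whose trace has a scenario with supply $(u_i)$. They are recognised by a deterministic parity automaton $P$ with $2^{\mathrm{poly}}$ priorities, computable in time $2^{2^{\mathrm{poly}}}$.
\end{lemma}

\begin{proof}
There are at most $(h2^m)^h$ types over $Z$. A nondeterministic B\"uchi automaton with $2^{\mathrm{poly}}$ states guesses the scenario and its dominant priority. All the other conditions concern at most two consecutive rounds. The alphabet has size $2^{2^{\mathrm{poly}}}$. A B\"uchi automaton with $N$ states can be determinised into a parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities~\cite{Pit07}.
\end{proof}

\subsection{The Case of Plain Sets}

With plain sets the supply occurs only in (S4), so \emph{a scenario remains a scenario when the supply grows}. We can therefore let Adam choose the supply, provided that he can afford it.

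Define an energy parity game $\G$ of dimension $|C|$ as follows. Adam's vertices are the states of $P$, and play starts in its initial state. From $s$, Adam chooses $u\in\{0,\dots,h+1\}^C$ and $o=(\sigma,\theta)$ with $|\theta|\le u$. He moves to Eve's vertex $(s,u,o)$ with weight $-u$. Eve chooses an action $a$ for $o$. She moves to the successor of $s$ in $P$ on the letter $(u,o,a)$, with weight $u-|\theta|+|\theta'|\ge0$. Both $s$ and $(s,u,o)$ have the priority of $s$. The partial sums along a play are
\[
n_1-u_1,\quad n_2,\quad n_2-u_2,\quad n_3,\quad\dots
\]

\begin{theorem}[Transfer]\label{thm:transfer}
For $k$ registers and $m$ plain sets, the following are equivalent.
\begin{enumerate}
\item Some controller realises $L(A)$.
\item Adam does not win $\G$ with credit $0$.
\item Some transducer realises $L(A)$.
\end{enumerate}
When they hold, such a transducer can be computed.
\end{theorem}

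\begin{proof}
$(3)\Rightarrow(1)$ is immediate.

$(1)\Rightarrow(2)$. Suppose that Adam has a winning strategy, and let Eve answer it by the controller, ignoring the vectors $u_i$. In the resulting play, $u_i\le n_i$ for all $i$, and $P$ accepts. The trace thus has a scenario with supply $(u_i)$, and hence with supply $(n_i)$. By Lemma~\ref{lem:conc}, it is the trace of an execution whose word has a rejecting run. This execution follows the controller, which is a contradiction.

$(2)\Rightarrow(3)$. Take $B$ and $\chi$ from Lemma~\ref{lem:sat}. The states of the transducer are Adam's vertices $(s,y)$ of $\G_B$, starting from the initial one. On an observation $o=(\sigma,\theta)$, it sets $u=\min(y,h+1)$ componentwise, plays $(u,o)$ on Adam's behalf, and performs the action chosen by $\chi$. If $|\theta|\not\le u$, it behaves arbitrarily.

Consider an execution, with state $(s_i,y_i)$ before round $i$. We claim that each entry of $y_i$ is either $\omega$ or the corresponding entry of $n_i$. This holds for $i=1$. If it holds for $i$, then
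\begin{equation}\label{eq:supply}
\min(n_i,h+1)\le u_i\le y_i .
\end{equation}
Since $|\theta_i|\le\min(n_i,h)$, the move $(u_i,o_i)$ is legal. Neither it nor Eve's answer leads to the sink, and $y_{i+1}=\sat_B(y_i-|\theta_i|+|\theta'_i|)$. This proves the claim.

The execution thus gives a play of $\G_B$ that follows $\chi$. This play may overdraw Adam's energy, because an entry stays at $\omega$ even when the sets shrink again. However, its partial sums are at least $-(h+1)$, since $n_i\ge0$. By Lemma~\ref{lem:sat}, $P$ rejects the sequence $(u_i,o_i,a_i)_i$.

Suppose that the word of the execution had a rejecting run. By Lemma~\ref{lem:conc}, there would be a scenario with supply $(n_i)$. Its types satisfy $|\Theta_i|\le\min(n_i,h)\le u_i$ by~\eqref{eq:supply}. It would then be a scenario with supply $(u_i)$, and $P$ would accept. So the word is in $L(A)$.
\end{proof}

\begin{theorem}\label{thm:plain}
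Given a \ura{} and numbers $k,m$ in unary, realisability with $k$ registers and $m$ plain sets is \cc{3ExpTime}-complete. Hardness holds for $k=1$. For fixed $m$, the problem is in \cc{2ExpTime}.
\end{theorem}

\begin{proof}
The game $\G$ has $2^{2^{\mathrm{poly}}}$ vertices, $2^{\mathrm{poly}}$ priorities, weights of size $O(h)$ and dimension less than $2^m$. Theorem~\ref{thm:energy}(2) solves it in time $2^{2^{2^m\cdot\mathrm{poly}}}$. This gives both upper bounds.

\paragraph{Hardness.}
An alternating vector addition system has states, counters that start at zero, and rules. A rule either changes the state while incrementing or decrementing a counter, or forks into two states. Adam chooses the rules and must keep the counters nonnegative, while Eve resolves the forks. Deciding whether Adam can force a visit to a target state is \cc{2ExpTime}-hard~\cite{CS14}.

Let $L\in\cc{3ExpTime}$. Exponential padding puts $L$ in \cc{2ExpTime}. From a word $x$ one can therefore compute, in exponential time, a system $V_x$ that Adam wins if and only if $x\in L$. Name its states and counters by nonzero strings of $m$ bits, with $m$ polynomial in $|x|$ and with fixed names for the initial and target states. Whether a string encodes a rule of $V_x$ is decidable in exponential time. It is thus decided by an alternating polynomial-space machine $M$ all of whose branches halt~\cite{CKS81}.

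Adam must first supply a datum other than $\dz$. Using these two data as bits in polynomially many registers, the referee can run a polynomial-space machine, one step per round, with choices read from the players' labels. It stores the current state of $V_x$ and repeats the following.
\begin{enumerate}
\item Adam spells out a rule leaving the current state. Eve may contest it. The players then play the acceptance game of $M$ on this rule, with Adam as the existential player. The referee rejects if he wins and accepts otherwise.
\item If the rule is a fork, Eve selects the next state.
\item If the rule changes counter $j$, Adam performs an \emph{operation}. He inputs $(\inc,d)$ or $(\dec,d)$ accordingly, for a datum $d$ of his choice, and then spells $j$ in $m$ rounds. During a decrement, Eve may object in one of these $m$ rounds, and the referee then accepts.
\end{enumerate}
The referee rejects when the target state is reached. The checker rejects if Eve objects at bit $b$ of a decrement on $d$, although the previous operation on $d$ was an increment of a counter whose name has the same $b$th bit. It needs one register and polynomially many states. The whole specification is computable in polynomial time.

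If Adam wins $V_x$, he follows his winning strategy. He uses a fresh datum for each increment, and for a decrement of $j$ he uses a datum whose last operation incremented $j$. Eve loses every contest and the checker rejects every objection, so the specification is unrealisable.

Otherwise, Eve has a strategy in $V_x$ that avoids the target. Her controller gives a datum the colour $j\in\{0,1\}^m$ if its last operation incremented $j$, and leaves it blank otherwise. She contests the illegal rules and wins these contests. When $j$ is decremented with a datum whose colour is not $j$, she objects at a bit where the two differ. She makes no objection once the referee has reached a sink, so the checker never rejects. The number of data of colour $j$ never exceeds the value of counter $j$. The steps to which she does not object therefore form a legal play of $V_x$, and she follows her strategy along it. This controller realises the specification with one register and $m$ sets.
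\end{proof}

\subsection{The Case of Enumerable Sets}

Let the signature be a single enumerable set $X$, so that $n_i$, $u_i$ and $|\Theta_i|$ are numbers. We must determine which scenarios are induced by \emph{fair} executions. A scenario does not record which datum enters the window, and it can force a datum to starve even though this datum keeps entering and leaving the registers.

With a scenario we associate a graph of the places that an element of $X$ can occupy. Its nodes at level $i$ are the classes of $\Theta_i$ that belong to $X$, together with a node $*_i$ if $|\Theta_i|<u_i$. The node $*_i$ stands for all the other elements of $X$. A class at level $i$ is \emph{served} if $a_i$ removes it from $X$, or if $i$ is a fetch round and the class contains $\f$. Edges leave the unserved nodes as follows.
\begin{itemize}
\item A class that contains $\pi_i(y)$ for some $y\in Z_0$ has a single successor, the class of $y$ in $\Theta_{i+1}$.
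\item Every other node has as successors all the nodes of level $i+1$ except the classes that meet $Z_0$.
\end{itemize}
The scenario is \emph{fair} if the trace has finitely many requests, or if from every node there is a path, possibly empty, to a served node.

\begin{lemma}\label{lem:fair}
A scenario with supply $(n_i)$ is induced by some fair execution and rejecting run if and only if it is fair.
\end{lemma}

\begin{proof}
With finitely many requests, this is Lemma~\ref{lem:conc}. Assume that there are infinitely many.

In an inducing execution, each element of $X$ at the start of round $i$ occupies a node of level $i$, and each node is occupied. Until it is fetched or removed, a datum moves along edges. If the execution is fair, it eventually reaches a served node. So the scenario is fair.

Conversely, we use the freedom left in the proof of Lemma~\ref{lem:conc}. Suppose that a datum $d$ occupies an unserved node of level $i$. We can make it follow any outgoing edge. For an edge of the first kind, this is automatic. For an edge of the second kind, $d$ is in $X$ and in no register of $Z_0$ at the start of round $i+1$. If the target is a class, we assign $d$ to it and complete the assignment by (S4). If the target is $*_{i+1}$, then $|\Theta_{i+1}|<n_{i+1}$, so the new classes can be filled without using $d$.

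We now build the execution in stages. The \emph{stamp} of an element of $X$ is the last round in which it was inserted or fetched. A stage begins by choosing the next round arbitrarily. If $X$ is empty at the start of this round, the stage ends. Otherwise we select an element whose stamp is least at that point, and we steer it along a path to a served node, where the stage ends.

Suppose that some datum stays in $X$ forever with a final stamp $s$. Every stage that begins after round $s$ selects a datum with stamp at most $s$. Once served, that datum is never again in $X$ with such a stamp. Only finitely many data have been inserted by round $s$, yet there are infinitely many stages. This is a contradiction, so the execution is fair.
\end{proof}

\begin{theorem}\label{thm:enum}
Bounded synthesis with one enumerable set $X$ is in \cc{2ExpSpace}. If a realising controller exists, one can compute a realising transducer that is additionally allowed to compare $|X|$ with constants.
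\end{theorem}

\begin{proof}
Conditions (S1)--(S5) and the graph above depend on the supply only through $\min(u_i,h+1)$. Every node reaches a served node if and only if one can choose an outgoing edge at each unserved node so that the chosen edges form no infinite path. For the forward direction, choose edges along shortest paths. Each level has at most $h+1$ nodes. A B\"uchi automaton can therefore guess the edges and check the condition by the breakpoint construction~\cite{MH84}: it follows all the nodes of one level until they are served, visits an accepting state, and restarts from the current level. This needs $2^{\mathrm{poly}}$ states. Hence Lemma~\ref{lem:reg} holds, with the same bounds, for fair scenarios. Let $P'$ be the resulting automaton.

Consider the parity game in which Adam's positions are the pairs $(s,n)$, with $s$ a state of $P'$ and $n\in\N$. Play starts at the initial state with $n=0$. Adam chooses $o=(\sigma,\theta)$ with $|\theta|\le n$, and Eve chooses an action $a$ for $o$. The automaton reads $(\min(n,h+1),o,a)$, and the counter becomes $n-|\theta|+|\theta'|$. Adam wins if $P'$ accepts. By Lemmas~\ref{lem:conc} and~\ref{lem:fair}, he wins exactly the traces of the fair executions whose word is not in $L(A)$. So Eve wins if and only if some controller realises $L(A)$.

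This is a one-counter parity game of doubly exponential size, since $\min(n,h+1)$ can be found by decrements and zero tests. One-counter parity games are solvable in polynomial space~\cite{Ser06}, which gives the bound.

If Eve wins, she has a positional winning strategy~\cite{Zie98}. Such a strategy is an $\omega$-word over a finite alphabet, whose $n$th letter lists her choices at counter value $n$. The game graph restricted to the strategy is MSO-definable in finitely many copies of this word. The property that all its plays satisfy Eve's parity condition is expressible in the $\mu$-calculus, and hence in MSO. By B\"uchi's theorem~\cite{Buc62}, one can compute an ultimately periodic winning strategy. The transducer keeps $s$, and $|X|$ modulo the period, in its finite control. It recognises the finitely many small values of $|X|$ by comparisons with constants.
\end{proof}

One more set, even a plain one, destroys decidability.

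\begin{theorem}\label{thm:two}
Fix $k\ge1$ and a signature that contains an enumerable set $X$ and another set $Y$. Realisability of a given \ura{} with $k$ registers is undecidable, both for transducers and for controllers.
\end{theorem}

\begin{proof}
We again separate rejecting from accepting two-counter machines $M$. Adam plays one instruction per round, following the control flow of $M$ and choosing the outcome of each test. He plays either an \emph{operation} $\inc_j$ or $\dec_j$ with a datum other than $\dz$, or $\zero_j$ with the datum $\dz$. A datum is \emph{$j$-active} if the last operation that carried it was $\inc_j$. The referee records the parity of the number of operations on each counter.

In answer to any instruction, Eve may call an \emph{audit}. From then on, Adam must input $\dz$. In each round, Eve must output a datum other than $\dz$ with a label $j\in\{1,2\}$, until she says $\mathsf{end}$. The checker rejects in three cases:
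\begin{itemize}
\item she lists a datum twice;
\item she lists, with label $j$, a datum whose last operation exists and is not $\inc_j$;
\item she says $\mathsf{end}$ while some active datum is unlisted.
\end{itemize}
A controller outputs only $\dz$ and data that have been input. It can therefore pass an audit only by listing exactly the active data, with their correct labels.

The audit \emph{confirms} Adam if, for both $j$, the number of data listed with label $j$ has the recorded parity, and is zero in case the last instruction was $\zero_j$. The referee rejects if an audit confirms Adam, if Eve breaks its format, or if $M$ reaches its rejecting state without an audit.

If $M$ rejects, Adam simulates it honestly, with fresh data for increments and $j$-active data for $\dec_j$. He defeats every controller.

If $M$ accepts, Eve keeps the active data in $X$ and the $2$-active data in $Y$, and she follows the finite run of $M$ in her control. Adam can deviate by incrementing with an active datum, by playing $\dec_j$ with a datum that is not $j$-active, or by playing a false $\zero_j$. Until he does, each counter $j$ equals the number of $j$-active data, and he follows the run of $M$. Eve detects the first deviation and calls an audit. She performs it by fetching, outputting and deleting one element of $X$ per round, until $X$ is empty.

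This audit does not confirm Adam. Playing $\inc_j$ with a $j$-active datum, or $\dec_j$ with a datum that is not $j$-active, flips the recorded parity without changing the number of $j$-active data. Playing $\inc_j$ with a datum that is active for the other counter changes the number for that counter without flipping its parity. A false $\zero_j$ gives a nonempty list. So Eve wins, with a one-register transducer.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The positive statements are Theorems~\ref{thm:transfer}, \ref{thm:plain} and~\ref{thm:enum}. Any other signature contains either a relation of arity at least $2$, or an enumerable set and another set. Theorems~\ref{thm:undec} and~\ref{thm:two} cover these cases.
\end{proof}

\section*{Conclusion}

Decidable synthesis from universal register automata does not require a bound on the number of stored data. It is enough to bound the number of data that the system holds in its registers and the number of bits that it attaches to each of the others. The system may even retrieve stored data, provided that it has only one set. Among relational memories these are the only decidable cases.

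We have not proved a matching lower bound for one enumerable set, nor decided realisability in that case by transducers without size comparisons. Our classification concerns equality of data and updates local to the window. Ordered data, operations on whole sets, and maps between distinct sorts of data are natural next cases.

\end{document}
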